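# A sharp bound on the anomalous dimension in semiclassical gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Point particles in three-dimensional gravity have group-valued momenta, and their fields live on a non-commutative space. Alesci and Arzano computed the spectral dimension of this space for one Laplacian. We treat every rotation-invariant Laplacian on the same space whose heat kernel is a probability distribution, and prove that at equal return probability the Alesci–Arzano spectral dimension is the smallest possible. This determines exactly which pairs of return probability and dimension occur. The dimension always rises above 3.49, it is below three only while the return probability exceeds 1/7, and it has no plateau at two. The comparison extends to the $q$-deformation associated with a negative cosmological constant.

## I. Introduction

A dimension that changes with the scale is among the few predictions shared by very different approaches to quantum gravity [1]. In three dimensions it appears already at the semiclassical level. The momentum of a gravitating particle is a holonomy [2], and the corresponding fields are functions of non-commuting coordinates [3,4]. Alesci and Arzano [5] introduced a heat kernel on this space, with momentum group $SO(3)$ and Laplacian $\vec p^{\,2}$. Their spectral dimension starts from zero, climbs to about 3.5 near the Planck scale and relaxes to three.

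The momenta $\vec p$ are, however, only one set of coordinates on the group. Later work showed that the spectral dimension of a non-commutative space can depend strongly on the Laplacian. On $\kappa$-Minkowski space three natural choices give ultraviolet dimensions $3$, $6$ and $\infty$ [6,7], and another group-valued model gives a reduction to two [8]. These analyses proceed one Laplacian at a time, and leave open how much of the curve of [5] belongs to the space itself.

We answer this question under one physical requirement, stressed for quantum gravity in [9]: the heat kernel must be a probability distribution. Infinitely many free couplings survive. We show that the curve of [5], as a function of the return probability, is the exact lower envelope of the whole family.

A peak above the topological dimension has been observed on particular lattices [10], and positivity of the spectral measure has been used to bound dimensions estimated from sampled walks [11]. Neither gives a bound valid for all Laplacians on a given space. The closest mathematical result we know is Kanter's inequality [12], in which a nearest-neighbour walk maximizes a concentration function at fixed jump rate. Here we fix the return probability and bound its logarithmic derivative. Part of the proof uses the distribution function method of Nazarov and Podkorytov [13].

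## II. Curved momentum space and heat kernel

We use the Euclidean model of [5] in units $\kappa=(4\pi G)^{-1}=1$. A momentum is an element ${\bf P}=\cos\theta+i\sin\theta\,\hat n\cdot\vec\sigma$ of $SO(3)=SU(2)/\mathbb Z_2$, with $0\le\theta\le\pi/2$. On rotation-invariant functions the normalized Haar measure is
$$
d\mu=\frac4\pi\sin^2\theta\,d\theta=\frac2\pi\sqrt{\frac y{1-y}}\,dy,\qquad y=\vec p^{\,2}=\sin^2\theta . \tag{1}
$$
The coordinates generate $\mathfrak{su}(2)$. Configuration space therefore splits into fuzzy spheres of integer spin $j$, the sphere $j=0$ being the origin. Throughout $N=2j+1$. The normalized characters $f_j$ and their complements $\phi_j$ are
$$
f_j=\frac{\sin N\theta}{N\sin\theta},\qquad \phi_j=1-f_j=\frac4N\sum_{k=1}^j\sin^2k\theta,\qquad \phi_1=\tfrac43\,y . \tag{2}
$$

A translation-invariant Laplacian multiplies the plane wave $e_{\bf P}$ by a function $\mathcal C({\bf P})$. We take $\mathcal C$ real, continuous, zero at the identity and not identically zero. Until Section V it depends only on $\theta$. The normalized heat trace and the spectral dimension are
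$$
\Pi(s)=\int e^{-s\mathcal C}d\mu,\qquad d_s=-2\,\frac{\partial\log\Pi}{\partial\log s}. \tag{3}
$$
For $\mathcal C=y$ we denote the diffusion time by $\tau$. The result of [5] is then
$$
\Pi_0(\tau)=e^{-\tau/2}(I_0-I_1),\qquad d_0(\tau)=2\Big(1+\tau-\frac{I_0}{I_0-I_1}\Big), \tag{4}
$$
where the modified Bessel functions are evaluated at $\tau/2$.

## III. Laplacians with a positive heat kernel

The heat kernel issuing from the origin is the operator $\int e^{-s\mathcal C}e_{\bf P}\,d\mu$. Integration over the non-commutative space is the Plancherel trace $\sum_jN\,\mathrm{tr}_j$, so the weight that the kernel gives to the sphere of spin $j$ is
$$
w_j(s)=N^2\int e^{-s\mathcal C}f_j\,d\mu . \tag{5}
$$
These are also the coefficients of $e^{-s\mathcal C}$ in the basis $f_j$. We call $\mathcal C$ *admissible* if $w_j(s)\ge0$ for all $j$ and $s\ge 0$. The admissible Laplacians are exactly
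$$
\mathcal C=\sum_{j\ge1}c_j\phi_j,\qquad c_j\ge0,\qquad 0<\sum_jc_j<\infty . \tag{6}
$$

This is a classical Lévy–Khinchin formula [14], whose short proof we include. For $j\ge1$ we have $w_j(0)=0$, so $c_j:=w_j'(0)\ge0$. The continuous function $\int\mathcal C\,d\mu-\mathcal C$ has the expansion $\sum_{j\geq1} c_jf_j$. Smooth it with the ordinary heat kernel of the group manifold and evaluate at the identity. This gives $\sum_jc_je^{-\epsilon j(j+1)}\to\int\mathcal C\,d\mu$ as $\epsilon\to0$. Hence $\sum c_j=\int\mathcal C\,d\mu$, the series converges uniformly, and (6) follows. Conversely, the Clebsch–Gordan rule
$$
f_if_j=\sum_{l=|i-j|}^{i+j}\frac{2l+1}{(2i+1)(2j+1)}\,f_l \tag{7}
$$
shows that $\exp(s\sum c_jf_j)$ has non-negative coefficients.

The weights $w_j$ sum to one, and $\Pi=w_0$ is literally the probability of finding the walker at the origin. The process is a quantum random walk of the kind studied by Biane [15], in which a spin $j$ is added at rate $c_j$. The Laplacian of [5] is the pure spin-one walk.

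Since $\mathcal C>0$ for $\theta>0$, both $\Pi$ and $\Pi_0$ decrease continuously from one to zero. For every $s>0$ there is thus a unique *matching time* $\tau$ with $\Pi_0(\tau)=\Pi(s)$.

## IV. Spectral dimension

Fix $s>0$ and separate the spin-one term:
$$
u=s\,\mathcal C=b\,y+\sum_{j\ge2}a_j\phi_j,\qquad a=\sum_{j\ge2}a_j,\qquad \sigma=b+\tfrac32a .
$$
Define
$$
Z(u)=\int e^{-u}d\mu,\qquad W(u)=\int u\,e^{-u}d\mu ,
$$
so that $\Pi=Z(u)$ and $d_s=2W(u)/Z(u)$. If $a=0$ we are in the case (4). We assume $a>0$ and prove that
$$
Z(u)=Z(\tau y)\quad\Longrightarrow\quad W(u)>W(\tau y). \tag{8}
$$
The estimates on characters used below are derived in Appendix A.

### A. Counting momentum states

In this subsection $\tau$ is any number with $\tau\ge\sigma$. Let $V(t)=\mu\{u\le t\}$ and $V_0(t)=\mu\{\tau y\le t\}$. We show that $V-V_0$ changes sign at most once, although $u$ may oscillate in $\theta$.

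*High levels.* Let $t=\tau y_0$ with $y_0\ge5/6$. For $y\le y_0$, the bound (A1) gives
$$
u\le by_0+\tfrac54a\le\big(b+\tfrac32a\big)y_0\le t .
$$
Therefore $V(t)\ge V_0(t)$ for all $t\ge5\tau/6$.

*A bound on the slope.* Let $t=\tau y_0$ with $0<y_0=\sin^2\theta_0<5/6$. At every $\theta\ge\theta_0$ where $u(\theta)=t$, the derivative $u'=du/d\theta$ satisfies
$$
\frac{|u'(\theta)|}{\sin^2\theta}<2\tau\cot\theta_0 . \tag{9}
$$
Suppose first that $y_0\le1/2$. The bound (A2), together with $\sin\theta\,y'=2y\cos\theta$, gives
$$
\sin\theta\,|u'|<\max(2\cos\theta,\sqrt2)\,u\le2\tau\cos\theta_0\sin^2\theta_0 .
$$
Dividing by $\sin^3\theta\ge\sin^3\theta_0$ gives (9). If instead $1/2\le y_0<5/6$, we use (A3):
$$
\frac{|u'|}{\sin^2\theta}\le2b\cot\theta_0+\frac{\sqrt{26}}5\frac a{\sin^3\theta_0}<(2b+3a)\cot\theta_0\le2\tau\cot\theta_0 .
$$
The strict inequality holds because $9y_0^2(1-y_0)\ge25/24>26/25$ on $[1/2,5/6]$.

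*Crossings go upwards.* Suppose $V(t)=V_0(t)$ at a level $0<t<5\tau/6$, with $\theta_0$ as above. The interval $[\theta_0,\pi/2]$ must contain a point where $u\le t$. Otherwise, by continuity, $\{u\le t\}$ would lie in $[0,\theta_0-\delta]$ for some $\delta>0$, and $V(t)<V_0(t)$. The interval must also contain a point where $u>t$. Indeed
$$
V_0(t)<\mu\{y\le\tfrac56\}=\frac12+\frac1\pi\Big(\arcsin\frac23-\frac{\sqrt5}3\Big)<\frac12 ,
$$
so its measure exceeds $V(t)$.

There is therefore a point $\bar\theta\ge\theta_0$ with $u(\bar\theta)=t$ and $u>t$ on an adjacent interval. Counting only the states in that interval and using (9), we obtain
$$
\liminf_{\epsilon\downarrow0}\frac{V(t+\epsilon)-V(t)}\epsilon\ge\frac4\pi\frac{\sin^2\bar\theta}{|u'(\bar\theta)|}>\frac4\pi\,\frac1{2\tau\cot\theta_0}=V_0'(t). \tag{10}
$$
The middle term is read as $+\infty$ if $u'(\bar\theta)=0$. Thus $V>V_0$ immediately to the right of $t$. In particular $V$ and $V_0$ are not identical.

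Now assume that $V(t_1)\ge V_0(t_1)$ and $V(t_2)<V_0(t_2)$ for some $0<t_1<t_2$. Then $t_2<5\tau/6$. Let $t$ be the supremum of the levels in $[t_1,t_2]$ at which $V\ge V_0$. The function $V$ is non-decreasing and right-continuous, and $V_0$ is continuous. Hence $t<t_2$, $V(t)=V_0(t)$, and $V<V_0$ on $(t,t_2]$, which contradicts (10). We conclude that there is a level $c\geq0$ with
$$
(t-c)\,\big(V(t)-V_0(t)\big)\ge0\qquad\text{for all }t>0 . \tag{11}
$$

Two consequences follow from the identities
$$
Z(\nu u)=\nu\int_0^\infty Ve^{-\nu t}dt,\qquad W(u)=\int_0^\infty(t-1)Ve^{-t}dt .
$$
First, if $Z(u)=Z(\tau y)$, then
$$
W(u)-W(\tau y)=\int_0^\infty(t-c)(V-V_0)e^{-t}dt>0 .
$$
*This proves (8) whenever the matching time satisfies $\tau\ge\sigma$.* Second, for $\nu\ge1$, (11) gives $(V-V_0)e^{-(\nu-1)(t-c)}\le V-V_0$. So, still for $\tau\ge\sigma$,
$$
Z(u)\le Z(\tau y)\quad\Longrightarrow\quad Z(\nu u)\le Z(\nu\tau y)\quad\text{for }\nu\ge1 . \tag{12}
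$$

### B. Long diffusion times

We show that the matching time satisfies $\tau\geq\sigma$ as soon as $\sigma\ge4$. For $j\ge2$ and $r\geq0$, the moment bounds (A4) give
$$
\int e^{rf_j}d\mu\le1+\frac{r^2}{50}+\frac{e^r-1-r-r^2/2}{125}. \tag{13}
$$
Taking $r=8/3$ and using (B1), we find
$$
Z(\tfrac83\phi_j)\le\tfrac{244}{225}e^{-8/3}+\tfrac1{125}<0.084<\tfrac23e^{-2}<Z(4y).
$$
The function $\frac83\phi_j$ has $b=0$ and $\frac32a=4$, so (12) applies to it with $\tau=4$. Therefore $Z(\frac23\sigma\phi_j)\le Z(\sigma y)$ for every $j\ge2$ and $\sigma\ge4$.

A general $u$ is a convex combination of $\sigma y$ and the functions $\frac23\sigma\phi_j$, with weights $b/\sigma$ and $3a_j/(2\sigma)$. Since $Z$ is convex, $Z(u)\le Z(\sigma y)$. This means that $\tau\ge\sigma$.

### C. Short diffusion times

The only remaining case is $\tau<\sigma<4$. Put
$$
r=\tfrac34b+a\le\tfrac34\sigma<3,\qquad \tau_1=\tfrac43r .
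$$
Then $u=r(1-F)$, where $F$ is a convex combination of the $f_j$ with $j\geq1$, and $\tau_1y=r(1-f_1)$.

For $r\le3$ the right side of (13) is at most
$$
1+r^2\Big(\frac1{50}+\frac{e^3-17/2}{1125}\Big)<1+\frac{r^2}{18}\le\int e^{rf_1}d\mu .
$$
Convexity gives $Z(u)\le Z(\tau_1y)$, and so $\tau_1\le\tau<4$.

With $r$ held fixed, consider the functional $\Psi=W+(2-r)Z$. We have
$$
(2-z)e^z=2+z-\frac{z^3}6-R(z),\qquad R(z)=\sum_{k\ge4}\frac{k-2}{k!}z^k .
$$
Since $\int F\,d\mu=0$, this gives
$$
e^r\Psi(u)=2-\frac{r^3}6\int F^3d\mu-\int R(rF)\,d\mu . \tag{14}
$$
By (A5), $\int F^3d\mu\le1/27=\int f_1^3d\mu$. For $j\ge2$, (A4) gives
$$
\int R(rf_j)\,d\mu\le\frac{R(r)}{125}\le\frac{e^3+1/2}{81\cdot125}\,r^4<\frac{r^4}{324}\le\int R(rf_1)\,d\mu .
$$
The function $R$ is convex on the whole line, because $R''=z(e^z-1)\ge0$. As $a>0$, it follows that $\int R(rF)\,d\mu<\int R(rf_1)\,d\mu$. Equation (14) now yields
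$$
\Psi(u)>\Psi(\tau_1y). \tag{15}
$$

It remains to move from $\tau_1$ to $\tau$. For $\tau_1\le\eta\le4$ we have $r-1\le\frac34\eta-1\le\eta/2$. Hence
$$
\frac d{d\eta}\Psi(\eta y)=\int y\,(r-1-\eta y)e^{-\eta y}d\mu\le\frac{2\eta}\pi\int_0^1\big(\tfrac12-y\big)\,g(y)\,dy,
$$
where $g=y^{3/2}(1-y)^{-1/2}e^{-\eta y}$. For $y\ge1/2$,
$$
\log\frac{g(y)}{g(1-y)}=4\,\mathrm{artanh}(2y-1)-\eta(2y-1)\ge0 .
$$
The last integral is therefore non-positive, and $\Psi(\tau_1y)\ge\Psi(\tau y)$. Together with (15) and $Z(u)=Z(\tau y)$, this gives $W(u)>W(\tau y)$. The proof of (8) is complete.

### D. The dimensional flow

There is also an elementary upper bound. The density $\rho=e^{-u}/Z(u)$ is not constant, so $-\log Z-W/Z=\int\rho\log\rho\,d\mu>0$. We have reached the main result. *For every admissible Laplacian and every $s>0$,*
$$
\boxed{\;d_0(\tau)\le d_s<-2\log\Pi(s),\qquad\text{where }\ \Pi_0(\tau)=\Pi(s).\;} \tag{16}
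$$
*Equality on the left, at any one value of $s$, holds if and only if $\mathcal C$ is a multiple of $\vec p^{\,2}$.*

Every value allowed by (16) occurs. To see this, fix $\Pi\in(0,1)$ and choose $A_j$ with $Z(A_j\phi_j)=\Pi$. As $j\to\infty$, $\phi_j\to1$ boundedly for $\theta>0$. Thus $A_j\to-\log\Pi$ and $d_s\to-2\log\Pi$. Interpolating linearly between $\phi_1$ and $\phi_j$, with the overall scale adjusted to keep $\Pi$ fixed, gives all intermediate values.

Three features of the flow are now independent of the Laplacian.

*The peak has a sharp minimal height.* The matching time runs through all positive values, so
$$
\sup_sd_s\ge d_*:=\max_\tau d_0(\tau)>3.49 . \tag{17}
$$
The value $d_*$ is attained only by the Laplacian of [5], where it was estimated as 3.5.

*Dimensional reduction ends early.* Appendix B shows that $d_0(\tau)>3$ for $\tau\ge3$, and that $\Pi_0(3)>1/7$. Hence
$$
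\Pi(s)\le\tfrac17\quad\Longrightarrow\quad d_s>3 . \tag{18}
$$
At the other end, the upper bound in (16) forces $d_s\to0$ as $s\to0$.

*There is no plateau at $2$ or $3/2$.* These are the ultraviolet values found in other approaches to three-dimensional gravity [1]. Wherever $3/2\le d_s\le3$, (16) and (18) confine the increasing function $L=-2\log\Pi$ to the interval $(3/2,\,2\log7)$. Since $dL/d\log s=d_s$, these times occupy a total range of $\log s$ of at most
$$
\tfrac23\big(2\log7-\tfrac32\big)<\log5 .
$$
No choice of couplings keeps the dimension between $3/2$ and $3$ over a factor of five in diffusion time.

## V. Cosmological constant and anisotropy

### A. Negative cosmological constant

For $\Lambda<0$ the symmetry of Euclidean gravity is deformed with a real parameter $q=e^\lambda$, where $\lambda\propto G\sqrt{-\Lambda}$ [16]. The fusion rules are unchanged, while $N$ is replaced by the quantum dimension $[N]=\sinh N\lambda/\sinh\lambda$. As deformed diffusions we take the central walks of [17] with integer spins, in which the probabilities in (7) are built from quantum dimensions. Their return probability is given by (3) with
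$$
\mathcal C=\sum_{j\ge1}c_j\Big(1-\frac N{[N]}f_j\Big),\qquad c_j\ge0,\qquad 0<\sum c_j<\infty .
$$
The spin-one term is proportional to $y+m$, where $m=\sinh^2\lambda$. It is again extremal:
$$
\Pi(s)=e^{-m\tau}\Pi_0(\tau)\quad\Longrightarrow\quad d_s\ge d_0(\tau)+2m\tau , \tag{19}
$$
with equality only for the pure spin-one walk.

To prove this, write $s\mathcal C=u+B$, where $u=\sum_{j\geq1} a_j\phi_j$, $a_j=sc_jN/[N]$, and
$$
B=\sum_ja_j\Big(\frac{[N]}N-1\Big)=\sum_j\frac{4a_j}N\sum_{k=1}^j\sinh^2k\lambda .
$$
From $\sin^2k\theta\le k^2y$ and $\sinh^2k\lambda\ge k^2m$ we get $u\le(B/m)\,y$. The time $\tilde\tau$ defined by $Z(u)=\Pi_0(\tilde\tau)$ thus satisfies $m\tilde\tau\le B$. It follows that $\Pi(s)\le e^{-m\tilde\tau}\Pi_0(\tilde\tau)$, and so $\tilde\tau\le\tau$.

The function $h=-2\log\Pi_0-d_0$ is increasing, because $h'(\tau)$ is $2\tau$ times the variance of $y$ in the normalized measure proportional to $e^{-\tau y}d\mu$. The constant $B$ cancels from $-2\log\Pi-d_s$. Applying (16) to $u$, we find
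$$
-2\log\Pi(s)-d_s\le h(\tilde\tau)\le h(\tau),
$$
which is (19). The first inequality is strict if any spin $j\ge2$ is present.

### B. Anisotropic Laplacians

Return to $\Lambda=0$ and let $\mathcal C$ depend also on $\hat n$. Assume that it vanishes only at the identity and that $e^{-s\mathcal C}$ is a positive-definite function on the group for all $s>0$. For invariant $\mathcal C$ this is the same as admissibility. We show that the overshoot persists.

Rotations about a fixed axis form a circle. The argument of Section III, applied on that circle, gives $\mathcal C=\sum_kc_k(\hat n)\sin^2k\theta$ with $c_k\ge0$. Put $Q(\hat n)=\sum_kk^2c_k(\hat n)$, which may be infinite. Then $\mathcal C\le Qy$, and $\mathcal C/y\to Q$ as $\theta\to0$. Moreover $\mathcal C(l\theta,\hat n)\le l^2\mathcal C(\theta,\hat n)$ for every positive integer $l$. Choosing $l\theta\in[\pi/4,\pi/2]$, where $\mathcal C$ has a positive minimum, gives $\mathcal C\ge\epsilon y$ for some $\epsilon>0$. Dominated convergence now yields
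$$
\lim_{s\to\infty}s^{3/2}\Pi(s)=\pi^{-1/2}\,\overline{Q^{-3/2}}=:A ,
$$
where the bar is the average over $\hat n$.

On the other hand $\Pi(s)\ge\overline{\Pi_0(sQ)}$. For $\tau\ge3$ we have $d_0>3$, so $\tau^{3/2}\Pi_0(\tau)$ decreases strictly to its limit $\pi^{-1/2}$. Hence $s^{3/2}\Pi(s)>A$ for all $s\ge3/\epsilon$; if $A=0$ this is trivial. A function that converges to its limit from above must decrease at arbitrarily late times, and at those times $d_s>3$.

## VI. Discussion

The spectral dimension found in [5] for a single operator is the optimal lower bound for all rotation-invariant diffusions on the same non-commutative space. Its rise above three cannot be removed, or even lowered, by any other Laplacian with a positive invariant heat kernel. The reduction below three is equally unavoidable, but it is confined to times at which the walker still has more than one chance in seven of being at the origin.

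Both the positivity and the global form of the group are needed. The squared mass $\mathcal C=\theta^2$ on $SO(3)$ gives
$$
s^{3/2}\Pi=\frac4\pi\int_0^{\pi\sqrt s/2}e^{-\xi^2}s\sin^2(\xi/\sqrt s)\,d\xi ,
$$
which increases with $s$. Thus $d_s<3$ at all scales, and by (17) this heat kernel cannot be positive. On the cover $SU(2)$ the spin-1/2 walk is positive and has $\Pi\propto\int_0^1e^{-sz}\sqrt{z(1-z)}\,dz$. Here too $s^{3/2}\Pi$ increases and $d_s<3$. Among positive diffusions, a compulsory peak therefore distinguishes a space with integer spins only from one that also has half-integer spins.

We have not determined the optimal height of the peak without rotational invariance. Positive cosmological constant, Lorentzian signature and four dimensions also remain open.

## Appendix A: Characters

For $j\ge2$ and $0<\theta\le\pi/2$, with $K=\max(2\cos\theta,\sqrt2)$, we have
$$
\phi_j\le\tfrac54, \tag{A1}
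$$
$$
\sin\theta\,|\phi_j'|<K\phi_j, \tag{A2}
$$
$$
\sin\theta\,|\phi_j'|\le\tfrac{\sqrt{26}}5\qquad(\theta\ge\pi/4). \tag{A3}
$$
In the proofs we use that $N\sin(\alpha/N)$ increases with $N$ when $0<\alpha/N\le\pi/2$.

For (A1), $\phi_2=4y-\frac{16}5y^2$ has maximum $5/4$. For $j\ge3$, a negative minimum of $f_j$ is a critical point with $N\theta>\pi$. If $N\theta\le7\pi/5$, the critical point equation would read $\tan N\theta=N\tan\theta$. This is impossible, since $\tan N\theta\le\tan(2\pi/5)<\pi<N\tan\theta$. Hence $N\sin\theta>7\sin(\pi/5)>4$ at the minimum, and $f_j>-1/4$.

Differentiating (2) gives
$$
\sin\theta\,\phi_j'=f_j\cos\theta-\cos N\theta .
$$
By the Cauchy–Schwarz inequality this is bounded in modulus by $(1+N^{-2}\cot^2\theta)^{1/2}$, which proves (A3). It also shows that the differentiated series for $u$ converges locally uniformly for $\theta>0$, so $u$ is continuously differentiable there.

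For (A2), suppose first that $N\theta\le\pi$. Every term $\sin^2k\theta$ in (2) then has $k\theta<\pi/2$. Its logarithmic derivative $2k\cot k\theta$ lies in $(0,2\cot\theta]$, and is strictly below the upper end for $k\ge2$. This gives (A2). If $N\theta>\pi$, then $N^2\sin^2\theta\ge25\sin^2(\pi/5)>8$. Using $\cos\theta\le K/2$ and $K^2\ge2$, we get
$$
\sin\theta\,|\phi_j'|+Kf_j\le|\cos N\theta|+\frac{3K}2\frac{|\sin N\theta|}{N\sin\theta}\le\sqrt{1+\frac{9K^2}{32}}<K ,
$$
which is again (A2).

Finally, (7) and orthogonality show that all moments of $f_j$ are non-negative. For $j\ge1$ the first four are $0$, $N^{-2}$, $N^{-3}$ and $N^{-3}$. Since $|f_j|\le1$, for $j\ge2$ we obtain
$$
\int f_j^2\,d\mu\le\frac1{25},\qquad\int f_j^k\,d\mu\le\frac1{125}\quad(k\ge3). \tag{A4}
$$
Three spins couple to a singlet in at most one way, so for $i,j,l\ge1$,
$$
\int f_if_jf_l\,d\mu\le\frac1{27}. \tag{A5}
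$$

## Appendix B: Bessel functions

The power series [18] give
$$
I_0(2)-I_1(2)=\sum_{k\ge1}\frac k{(k+1)\,k!^2}>\frac12+\frac16=\frac23 . \tag{B1}
$$
They also give, to five decimals, $I_0(1.5)=1.64672$, $I_1(1.5)=0.98167$, $I_0(2.6)=3.55327$ and $I_1(2.6)=2.75538$. Substituting in (4), we find
$$
\Pi_0(3)>0.148>\tfrac17,\qquad d_0(3)>3.04,\qquad d_0(5.2)>3.49 .
$$

Let $\langle\cdot\rangle$ denote the average in the normalized measure proportional to $e^{-\tau y}d\mu$. Integrating the derivative of $y^{3/2}(1-y)^{1/2}e^{-\tau y}$ over $[0,1]$ gives $\tau\langle y-y^2\rangle=\frac32-2\langle y\rangle$. Since $d_0=2\tau\langle y\rangle$, it follows that
$$
\tau\,d_0'=\tfrac12d_0(d_0-2)-\tau(d_0-3).
$$
The right side is positive whenever $d_0=3$, so $d_0$ cannot return to three from above. Thus $d_0(\tau)>3$ for all $\tau\ge3$. Laplace's method gives $d_0\to3$ as $\tau\to\infty$, so the maximum in (17) is attained.
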